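\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks
\title{\textbf{\Large A Brownian Interface in the Stefan Limit of Reflected SPDEs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the sharp interface limit of the reflected moving boundary problem of Hambly and Kalsi. In this model of a limit order book, two non-negative profiles driven by space-time white noise move their common boundary according to the imbalance of mass within distance $1/\lambda$ of it. For an additive noise which does not vanish at the boundary, no Stefan condition appears as $\lambda\to\infty$. We prove that the boundary is instead of size $\sqrt{\log\lambda/\lambda}$, and that on this scale it converges to a Brownian motion independent of the profiles. The variance depends on the coefficients of the SPDEs only through the volatility at the boundary. The result rests on a new boundary law for the reflected stochastic heat equation: initial data affect the solution at distance $x$ from the boundary only at order $x^{3/2}$, and the stationary time correlations there are asymptotic to $c_*x^3/t$. The feedback from the boundary to the profiles is controlled by an induction over scales.
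\end{abstract}

\section{Introduction}

When two phases compete at an interface, the interface is often taken to move according to the difference of their masses close to it. For smooth profiles this rule becomes the Stefan condition as the window in which mass is measured shrinks. In this paper we find what it becomes when the profiles are driven by space-time white noise and kept non-negative by reflection. We work with the model of Hambly and Kalsi \cite{HK1}. In the frame of the interface $p(t)$ it reads, for $i=1,2$ and $x\in[0,1]$,
\begin{equation}\label{model}
\begin{split}
&\frac{\partial v^i}{\partial t}=\Delta v^i+(-1)^ip'(t)\frac{\partial v^i}{\partial x}+f_i(x,v^i)+\sigma(x)\dot W^i+\eta^i,\qquad v^i(t,0)=v^i(t,1)=0,\\
&p'(t)=\alpha\, g_\lambda\big(v^1(t,\cdot)-v^2(t,\cdot)\big),\qquad p(0)=0,\qquad g_\lambda(k):=\int_0^1\lambda^2\phi(\lambda x)k(x)\dd x .
\end{split}
\end{equation}
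Here $\dot W^1,\dot W^2$ are independent space-time white noises and $\eta^1,\eta^2$ are reflection measures. The kernel used in \cite{HK1} is $\phi(z)=e^{-z}$. With this choice $g_\lambda(k)\to k'(0)$ for smooth $k$ vanishing at zero, so we call $\lambda\to\infty$ the Stefan limit.

If $\sigma(0)>0$ the profiles are of size $\sqrt x$ near the interface, and $p'$ is of order $\alpha\sqrt\lambda$. Any limit theorem for $p$ must therefore come from cancellation in time. The simulations in \cite{HK1} show that $p$ looks rough for large $\lambda$, and we identify the process which is being seen.

\subsection{Stefan Limits and Reflected SPDEs in the Literature}

The reflected stochastic heat equation was introduced by Nualart and Pardoux \cite{NP}. Its reversibility with respect to three-dimensional Bessel bridges is due to Zambotti \cite{Z} and Otobe \cite{O}; see also \cite{FO}. Faug\`ere and Labb\'e \cite{FL} proved that the Bessel process is invariant on the half-line. H\"older regularity and contact points are studied in \cite{DMZ}, and ergodicity on an interval in \cite{SZZ}.

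Stochastic Stefan problems with coloured noise are treated in \cite{KM}. For white noise, the Stefan condition was given a meaning in \cite{ZS}, and with reflection in \cite{HK2}, by requiring the volatility to vanish at the interface. Well-posedness of \eqref{model} for fixed $\lambda$, with no such requirement, is the main result of \cite{HK1}. The work closest to ours is that of M\"uller \cite{M2}. He proved that volume imbalance conditions converge to the Stefan condition when the noise is coloured and vanishes at the interface, and he pointed out that convergence had not been addressed for the white noise models of Hambly and Kalsi.

\subsection{Main Results and Contributions}

Our main result is Theorem \ref{main}. It states that, for a strictly positive Lipschitz volatility,
\begin{equation}\label{intro}
\frac1\alpha\sqrt{\frac{\lambda}{\log\lambda}}\;p\ \Longrightarrow\ 2\sqrt{c_*}\,\sigma(0)\,\phi_{3/2}\,B,\qquad \phi_{3/2}:=\int_0^\infty z^{3/2}\phi(z)\dd z,
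\end{equation}
where $B$ is a standard Brownian motion independent of the limiting profiles and $c_*>0$ is a universal constant. The drifts and the initial data may differ on the two sides, and they do not affect the limit. The coupling $\alpha$ may have either sign and may grow as fast as $\lambda^{1/2-\delta}$, for any $\delta>0$. The exponent $1/2$ is the one at which the transport term in \eqref{model} is invariant under the scaling of the equation.

The form of \eqref{intro} is due to the reflection. For the linear equation, changing the initial data changes the solution by order $x$ near a Dirichlet boundary, and the stationary flux through the boundary has correlations of order $t^{-1/2}$. We prove that with reflection the first quantity is of order $x^{3/2}$ (Theorem \ref{threehalves}) and the correlations decay as $1/t$ (Proposition \ref{corr}). The exponent $3/2$ accounts for the factor $\lambda^{-1/2}$ and the moment $\phi_{3/2}$. The tail $1/t$ accounts for the logarithm: each dyadic scale between $1/\lambda$ and $1$ contributes equally to the variance.

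These facts concern a fixed boundary. Once the boundary moves we have no explicit invariant measure, and the time average of $p'$ is needed to a relative accuracy of about $1/\lambda$. This is far smaller than the effect of the motion on the profiles. We overcome this by proving, one scale at a time, that the moving system forgets its initial state near the interface almost as fast as the fixed one.

Two of our tools are well known. We couple solutions by adding a control and applying Girsanov's theorem, an idea developed for SPDEs in \cite{W,BKS} among many others. We also use a martingale approximation of additive functionals, as in \cite{KV}. The theorem does not cover multiplicative noise, different volatilities on the two sides, or $\alpha$ of order $\sqrt\lambda$, and we have no closed form for $c_*$.

The paper is organised as follows. Section 2 treats a fixed boundary. Section 3 states the main theorem and proves the coupling estimates. Section 4 contains the induction over scales and completes the proof. Some standard estimates are collected in the appendix.

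\subsection{An Application: Limit Order Books}

In the financial interpretation, $v^1$ and $v^2$ are the densities of buy and sell orders and $p$ is the price; see \cite{HK1,HKN}. The model fitted to data in \cite{HK1} has symmetric coefficients which depend only on the distance to the price. After a change of time it is therefore of the form \eqref{model}. For the exponential kernel, \eqref{intro} says that the price is asymptotically a Bachelier process with volatility
\[
\tfrac32\sqrt{\pi c_*}\;|\alpha|\,\sigma(0)\sqrt{\log\lambda/\lambda}.
\]
Diffusive prices are familiar from queueing models such as \cite{CL}. In the moving boundary model of \cite{M1} they are obtained by adding a Brownian term to the equation for $p$. Here the Brownian motion is generated by the book itself. Moreover, although the price is driven entirely by order imbalance, the macroscopic shape of the book does not predict it at leading order.

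\section{The Reflected Heat Equation near a Fixed Boundary}

Solutions of reflected equations are understood as in \cite{HK1}. They are adapted, continuous and non-negative, they satisfy the equation weakly, and the reflection measure is carried by their zero set. Our comparison arguments all use the classical weak maximum principle, in the following form.

\begin{lem}\label{mp}
Let $D=\{(t,y):t_0\le t\le t_1,\ l(t)\le y\le r(t)\}$ with $l<r$ continuous, and let $\kappa\ge0$. Suppose that $w\in C(D)$ is non-positive on the bottom and sides of $D$, and that $(\partial_t-\Delta+\kappa)w\le0$ in the sense of distributions on the interior of $\{w>0\}$. Then $w\le0$. The same holds for $r=\infty$ if $w$ grows at most exponentially.
\end{lem}

If $v,\tilde v$ solve reflected equations with the same additive noise, the noise cancels in $v-\tilde v$. On $\{v>\tilde v\}$ the reflection measure of $v$ vanishes and that of $\tilde v$ has the favourable sign, so the lemma applies. In particular, for a given boundary path and a given forcing there is only one continuous distributional solution.

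\subsection{The Equation on $[0,\infty)$}

For $r>0$ put
\[
[a]_r:=\sup_{y\ge0}\frac{|a(y)|}{r^{1/2}+r^{-1/2}y}.
\]
Let $\mathscr E$ be the set of continuous $a\ge0$ with $a(0)=0$ and $[a]_1<\infty$. For $a\in\mathscr E$, let $V_t(a)$ be the solution at time $t$ of
\begin{equation}\label{static}
\frac{\partial v}{\partial t}=\Delta v+\sqrt2\,\dot W+\eta\quad\text{on }(0,\infty),\qquad v(t,0)=0,\qquad v(0,\cdot)=a .
\end{equation}
It exists and is unique by \cite[Section 4]{HK1}. We write $P_t$ for its Markov semigroup, and $S_t$ for the Dirichlet heat semigroup, with kernel $G(t,x,y)$. Let $X$ be a standard Brownian motion in $\R^3$ and $\mathbf e$ a unit vector. We use the following properties.
\begin{enumerate}[(P1)]
\item $(V_t(a)-V_t(b))^+\le S_t(a-b)^+$. This is Lemma \ref{mp}.
\item $a\mapsto V_t(a)(x)$ is convex, since a convex combination of solutions is a non-negative supersolution.
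\item $V_t(0)(x)\le2K\sqrt{1+x}$ for $t\le T$, where $K$ has Gaussian tails. Indeed, the free stochastic convolution $Z$ satisfies $|Z|\le K\sqrt{1+x}$ by Lemma \ref{chain}, and $Z+K\sqrt{1+x}$ is a non-negative supersolution.
\item If $v$ solves \eqref{static}, so does $r^{-1/2}v(r^2t,rx)$, with a rescaled white noise.
\item For each $\theta\ge0$, the law $\mu_\theta$ of $y\mapsto|X_y+\theta y\mathbf e|$ is reversible. We recall the proof in Appendix B.
\end{enumerate}
The function $z\mapsto\E|X_1+z|$ is smooth, radial, convex and Lipschitz, and
\begin{equation}\label{gauss}
0\le\E|X_1+z|-\E|X_1|\le C|z|^2,\qquad \E|X_1+z|=\sqrt{8/\pi}\,\big(1+|z|^2/6\big)+o(|z|^2).
\end{equation}
Hence the mean $e_\theta$ of $\mu_\theta$ satisfies
\begin{equation}\label{mean}
e_0(y)=\sqrt{8y/\pi},\qquad \theta y\le e_\theta(y)\le e_0(y)+\min\big(\theta y,\,C\theta^2y^{3/2}\big).
\end{equation}

\subsection{The Boundary Exponent $3/2$}

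For $t\ge0$ and $x>0$ define
\[
\Phi_{t,x}(a):=x^{-3/2}\big(\E[V_t(a)(x)]-e_0(x)\big).
\]
This is an increasing convex function of $a$, with mean zero under $\mu_0$.

\begin{thm}\label{threehalves}
There is a universal constant $C$ such that for all $t,x>0$ and $a,b\in\mathscr E$,
\begin{gather}
|\Phi_{t,x}(a)|\le Ct^{-1/2}\big(1+[a]_{\sqrt t}\big)^2,\label{size}\\
\E|V_t(a)(x)-V_t(b)(x)|\le Cx^{3/2}t^{-1/2}\big(1+[a]_{\sqrt t}+[b]_{\sqrt t}\big)[a-b]_{\sqrt t}.\label{lip}
\end{gather}
\end{thm}

\begin{proof}
By (P4), $\Phi_{t,x}(a)=t^{-1/2}\Phi_{1,x/\sqrt t}(t^{-1/4}a(\sqrt t\,\cdot))$, and it is enough to treat $t=1$. Let
\[
A(x):=\sup_{a\in\mathscr E}\frac{\Phi_{1,x}(a)^+}{(1+[a]_1)^2}.
\]
By (P1) and (P3), $A$ is bounded on $[1,\infty)$. We derive a recursion for $A$.

Fix $a$ and a small $r\in(0,1)$. Put $K=1+[a]_1$ and $\theta=2K/r$. By Jensen's inequality, (P5) and \eqref{mean},
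\[
\Phi_{2,x}(e_\theta)\le\int\Phi_{2,x}\dd\mu_\theta=x^{-3/2}(e_\theta(x)-e_0(x))\le C\theta^2 .
\]
Since $a(y)\le\theta y\le e_\theta(y)$ for $y\ge r$, we have $(a-e_\theta)^+\le2K\mathbf 1_{[0,r]}$. Let $Y=V_1(e_\theta)$ and $\iota(y)=y$. As $G(1,y,z)\le Cyz$, (P1) gives $V_1(a)\le Y+\varepsilon\theta\iota$ with $\varepsilon=Cr^3\le1$. By the Markov property, monotonicity and convexity,
\[
\Phi_{2,x}(a)\le\E\,\Phi_{1,x}(Y+\varepsilon\theta\iota)\le(1-\varepsilon)\Phi_{2,x}(e_\theta)+\varepsilon\,\E\,\Phi_{1,x}(Y+\theta\iota)\le C\theta^2\big(1+\varepsilon A(x)\big).
\]
In the last step we used $\E(1+[Y+\theta\iota]_1)^2\le C\theta^2$. Dividing by $K^2$ and rescaling time $2$ to time $1$, we obtain
\[
A(x/\sqrt2)\le Cr^{-2}+CrA(x).
\]
Choosing $r$ with $Cr\le1/2$ shows that $A$ is bounded on $(0,\infty)$. For the lower bound, convexity gives
\[
0=\int\Phi_{1,x}\dd\mu_0\le\frac12\Phi_{1,x}(0)+\frac12\int\Phi_{1,x}(2a)\,\mu_0(\mathrm da).
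\]
So $\Phi_{1,x}(a)\ge\Phi_{1,x}(0)\ge-C$, and \eqref{size} follows.

For \eqref{lip} we may replace $a,b$ by $a\wedge b,a\vee b$, and so assume $a\le b$. The left side is then $x^{3/2}(\Phi_{1,x}(b)-\Phi_{1,x}(a))$. Let $K=1+[a]_1+[b]_1$ and $s=[b-a]_1/K\le1$. Since $b=(1-s)a+s(a+(b-a)/s)$, convexity and \eqref{size} give $\Phi_{1,x}(b)-\Phi_{1,x}(a)\le CsK^2$, as required.
\end{proof}

The next result shows that the exponent is sharp, and defines the constant $c_*$.

\begin{prop}\label{corr}
For $t>0$, $\Phi_{t,x}$ converges in $L^2(\mu_0)$ as $x\downarrow0$ to a non-zero limit $\Phi_t$. If $v$ solves \eqref{static} with initial law $\mu_0$, then
\begin{equation}\label{cstar}
\lim_{x\downarrow0}x^{-3}\operatorname{Cov}\big(v(0,x),v(t,x)\big)=\frac{c_*}t,\qquad c_*:=\|\Phi_{1/2}\|_{L^2(\mu_0)}^2\in(0,\infty).
\end{equation}
\end{prop}

\begin{proof}
The measure $\mu_0$ is carried by a set which is separable for $[\cdot]_1$. By Theorem \ref{threehalves}, the Arzel\`a--Ascoli theorem and dominated convergence, $(\Phi_{t,x})_{x>0}$ is relatively compact in $L^2(\mu_0)$. It therefore suffices to prove weak convergence.

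We evaluate all functions at $a=|X|$. Let $\mathscr G_r=\sigma(X_y:y\ge r)$, and for $x\le r$ let $M_{x,r}=\E[\Phi_{0,x}\,|\,\mathscr G_r]$. Given $\mathscr G_r$, the vector $X_x$ is Gaussian with mean $(x/r)X_r$ and variance $x(1-x/r)$ in each coordinate. By \eqref{gauss}, or trivially if $r\le2x$, we have $\|M_{x,r}\|_{L^2}\le C/r$. Also by \eqref{gauss},
\[
M_{x,r}\longrightarrow M_r:=\frac{\sqrt{8/\pi}}6\,\frac{|X_r|^2-3r}{r^2}\qquad\text{in $L^2$ as $x\downarrow0$.}
\]
Let $\varphi$ be a bounded Lipschitz function of finitely many integrals $\int\chi_ja$, with $\chi_j\in C_c((0,\infty))$. Such functions are dense in $L^2(\mu_0)$. By (P1) and the identity $S_t\iota=\iota$,
\[
|P_t\varphi(a)-P_t\varphi(b)|\le C_\varphi\int_0^\infty y|a(y)-b(y)|\dd y,
\]
uniformly in $t$. Resampling $X$ on $[0,r]$ shows that $\|P_t\varphi-\E[P_t\varphi|\mathscr G_r]\|_{L^2}\le C_\varphi r^{5/2}$. Hence $|\E[(M_{x,r'}-M_{x,r})P_t\varphi]|\le C_\varphi r^{3/2}$ for $r'=x\vee(r/2)$. Summing over dyadic scales and using reversibility, we get
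\begin{equation}\label{tele}
\big|\E[\Phi_{t,x}\,\varphi]-\E[M_{x,r}P_t\varphi]\big|\le C_\varphi r^{3/2}.
\end{equation}
Letting $x\downarrow0$ and then $r\downarrow0$ shows that $\E[\Phi_{t,x}\varphi]$ converges. So $\Phi_t$ exists, and by scaling $\|\Phi_t\|_{L^2}^2=c_*/2t$. By reversibility the expression in \eqref{cstar} equals $\|\Phi_{t/2,x}\|_{L^2}^2$, which gives its limit.

Suppose that $c_*=0$. Letting $x\downarrow0$ and then $t\downarrow0$ in \eqref{tele} gives $|\E[M_r\varphi]|\le C_\varphi r^{3/2}$. If the $\chi_j$ are supported in $(1,\infty)$, then $\E[M_r\varphi]=\E[M_1\varphi]$ for $r\le1$. So $\E[M_1\varphi]=0$ for all such $\varphi$. This forces $M_1=0$, which is false.
\end{proof}

\subsection{A Central Limit Theorem for the Boundary Flux}

Let $\phi$ be measurable with $|\phi(z)|\le Ce^{-z}$. Write $\Lambda:=\log\lambda$ and
\[
J_\lambda(a):=\lambda^{5/2}\int_0^\infty\phi(\lambda x)\big(a(x)-e_0(x)\big)\dd x=\int_0^\infty z^{3/2}\phi(z)\,\Phi_{0,z/\lambda}(a)\dd z .
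\]
Then $P_tJ_\lambda$ satisfies the same size and Lipschitz bounds as $\Phi_{t,x}$, uniformly in $\lambda$. Also, $P_tJ_\lambda\to\phi_{3/2}\Phi_t$ in $L^2(\mu_0)$.

\begin{thm}\label{clt}
Let $a\in\mathscr E$ satisfy $a(y)\le C\sqrt y$. As $\lambda\to\infty$, in law in $C([0,T])$ and jointly with any fixed random variable measurable with respect to $W$,
\[
\Lambda^{-1/2}\int_0^\cdot J_\lambda(V_s(a))\dd s\ \Longrightarrow\ 2\sqrt{c_*}\,\phi_{3/2}\,B,
\]
where $B$ is a standard Brownian motion independent of $W$.
\end{thm}

\begin{proof}
\emph{Step 1: the stationary solution.} Extend $W$ to negative times, and let $\vartheta_t$ be the time shift. The solution started from zero at time $-n$ increases with $n$. By \eqref{lip} and (P5), its limit $v_t=v_0\circ\vartheta_t$ is a stationary solution with law $\mu_0$. It is a function of $W$, and its construction commutes with the scaling (P4). Since $\sup_r[a]_r<\infty$ and the law of $[v_0]_r$ does not depend on $r$, \eqref{lip} gives $\E|J_\lambda(V_t(a))-J_\lambda(v_t)|\le Ct^{-1/2}$. This is integrable on $[0,T]$, so we may replace $V_t(a)$ by $v_t$.

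\emph{Step 2: stochastic integral representation.} By Lemma \ref{mp}, shifting $\dot W$ by $h\in L^2$ changes $v_t$ by at most $\sqrt2\int_{-\infty}^tS_{t-s}|h(s,\cdot)|\dd s$. Thus $J_\lambda(v_t)$ is Lipschitz in Cameron--Martin directions, and so is Malliavin differentiable. The Clark--Ocone formula \cite[Section 1.3]{N} represents a centred differentiable variable as the It\^o integral of the adapted projection of its derivative. By stationarity it takes the form
\begin{equation}\label{CO}
J_\lambda(v_t)=\int_{-\infty}^t\int_0^\infty k_\lambda(t-s,y)\circ\vartheta_s\,W(\mathrm dy,\mathrm ds),\qquad \|k_\lambda(u,\cdot)\|_{L^2(\mathrm dy)}\le C\lambda^2 .
\end{equation}
For $u>s$, the same integrand represents $\E[J_\lambda(v_0)|\mathscr F_{-s}]=P_sJ_\lambda(v_{-s})$. By \eqref{lip}, the derivative of this variable at $(-u,y)$ is bounded by $Cs^{-1/2}(1+[v_{-s}]_{\sqrt s})[G(u-s,\cdot,y)]_{\sqrt s}$. We use this for dyadic $s$ and $2s\le u\le4s$. Since $[G(1,\cdot,y)]_1\le C\min(y,1/y)$, we find that almost everywhere
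\begin{equation}\label{kbound}
\|k_\lambda(u,y)\|_{L^2(\Omega)}\le Cu^{-5/4}\min\big(y/\sqrt u,\ \sqrt u/y\big).
\end{equation}

\emph{Step 3: martingale approximation.} Put $\Psi_{\lambda,U}(y)=\int_0^Uk_\lambda(u,y)\dd u$ and $H_\lambda=\int_0^1P_uJ_\lambda\dd u$. By \eqref{CO} and the stochastic Fubini theorem,
\[
N_t:=H_\lambda(v_t)-H_\lambda(v_0)+\int_0^t(J_\lambda-P_1J_\lambda)(v_s)\dd s=\int_0^t\int_0^\infty\Psi_{\lambda,1}(y)\circ\vartheta_s\,W(\mathrm dy,\mathrm ds).
\]
Cutting $[0,T]$ into intervals of length $u\le1$ and using eighth moments, (P1), (P3) and scaling give $\E\sup_{t\le T}[v_t]_{\sqrt u}^2\le Cu^{-1/4}$. By \eqref{size}, $\sup_{t\le T}|N_t-\int_0^tJ_\lambda(v_s)\dd s|$ is therefore bounded in $L^1$, uniformly in $\lambda$. For fixed $t$ the difference is bounded in $L^2$.

\emph{Step 4: quadratic variation.} By \eqref{CO} and \eqref{kbound}, the ranges $y\le2/\lambda$ and $y\ge1$ contribute $O(1)$ to $\E\int\Psi_{\lambda,1}^2\dd y$; for the first range, split the $u$-integral at $\lambda^{-2}$. Let $\Sigma$ be the rescaling of the noise in (P4) with $r=1/2$. It is measure preserving and mixing, and
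\[
\int_{2^{-j}}^{2^{1-j}}\Psi_{\lambda,1}^2\dd y=\Big(\int_1^2\Psi_{2^{-j}\lambda,\,4^j}^2\dd y\Big)\circ\Sigma^j .
\]
For each $s>0$,
\[
\int_s^\infty\E\|k_\lambda(u,\cdot)-k_{\lambda'}(u,\cdot)\|_{L^2(\mathrm dy)}^2\dd u=\|P_sJ_\lambda-P_sJ_{\lambda'}\|_{L^2(\mu_0)}^2\longrightarrow0\qquad\text{as }\lambda,\lambda'\to\infty .
\]
For $y\in[1,2]$ the bound \eqref{kbound} is integrable over $u\in(0,\infty)$. Hence $\Psi_{\lambda,U}$ is bounded in $L^2(\Omega\times[1,2])$ and converges there as $\lambda,U\to\infty$. Summing over $1\le j\le\log_2\lambda$ and applying the ergodic theorem, we see that $\Lambda^{-1}\int\Psi_{\lambda,1}^2\dd y$ converges in $L^1$ to a constant $\varsigma^2$. So $\Lambda^{-1}\langle N\rangle_t\to\varsigma^2t$ in $L^1$.

By \eqref{kbound}, $\|\Psi_{\lambda,1}(y)\|_{L^2(\Omega)}\le Cy^{-1/2}$, which is locally integrable. The covariation of $\Lambda^{-1/2}N$ with $\iint\chi\dd W$ therefore tends to zero for every bounded compactly supported $\chi$. The martingale central limit theorem gives the stated joint convergence, with variance $\varsigma^2$.

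\emph{Step 5: the constant.} By Step 3 and reversibility,
\[
\varsigma^2=\lim_{\lambda\to\infty}\frac2\Lambda\int_0^1(1-u)\|P_{u/2}J_\lambda\|_{L^2(\mu_0)}^2\dd u .
\]
The squared norm is at most $C\lambda^2$. By scaling it equals $u^{-1}\|P_{1/2}J_{\lambda\sqrt u}\|_{L^2(\mu_0)}^2$, and the last factor is bounded and tends to $\phi_{3/2}^2c_*$ as $\lambda\sqrt u\to\infty$. Hence $\varsigma^2=4c_*\phi_{3/2}^2$.
\end{proof}

\section{The Moving Boundary Problem in the Stefan Limit}

\subsection{Formulation of the Problem}

We impose the following conditions on \eqref{model}. Only $\alpha$ may depend on $\lambda$.
\begin{enumerate}[(I)]
\item $f_1,f_2$ are measurable, with $|f_i(x,0)|\le C$ and $|f_i(x,u)-f_i(x,u')|\le C|u-u'|$.
\item $\sigma$ is Lipschitz and strictly positive on $[0,1]$.
\item $\phi$ is measurable and $|\phi(z)|\le Ce^{-z}$.
\item The initial profiles are deterministic, non-negative, $1/2$-H\"older and zero at $0$ and $1$.
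\item $0<|\alpha|\le\lambda^{1/2-\delta}$ for some fixed $\delta>0$.
\end{enumerate}
By \cite[Section 3]{HK1}, the problem has a unique solution up to the time at which its supremum norm blows up. The solution is global if the speed is replaced by a bounded Lipschitz function of the profiles. Let $(v^1_\infty,v^2_\infty)$ be the solution with $p\equiv0$.

\begin{thm}\label{main}
Assume (I)--(V) and fix $T>0$. As $\lambda\to\infty$, the probability of blow-up before time $T$ tends to zero, and
\[
\Big(v^1,\ v^2,\ \frac1\alpha\sqrt{\frac{\lambda}{\log\lambda}}\;p\Big)\ \Longrightarrow\ \Big(v^1_\infty,\ v^2_\infty,\ 2\sqrt{c_*}\,\sigma(0)\,\phi_{3/2}\,B\Big)
\]
in law in $C([0,T]\times[0,1])^2\times C([0,T])$. Here $B$ is a standard Brownian motion independent of $(v^1_\infty,v^2_\infty)$, and $c_*$ is given by \eqref{cstar}.
\end{thm}

Multiplying the profiles by a constant and decreasing $\delta$, we assume from now on that $\sigma(0)=\sqrt2$ and $\delta\le1/2$. We also take $T\ge1$. Pairs of profiles are written in bold, $\ba=(a^1,a^2)$, and inequalities between them are componentwise. Profiles on an interval are extended by zero. The speed in \eqref{model} is $mI(\bv_t)$, where
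\[
m:=\alpha\lambda^{-1/2},\qquad |m|\le\lambda^{-\delta},\qquad I(\ba):=J_\lambda(a^1)-J_\lambda(a^2).
\]

\begin{defn}
Let $d:=\Lambda^2/\lambda$. Let $\hat I(\ba)$ be the number $\lambda^{5/2}\int_0^d\phi(\lambda x)(a^1-a^2)\dd x$, truncated at $\pm\lambda\Lambda^2$. The \emph{truncated problem} is \eqref{model} with $f_1=f_2=0$ and $p'(t)=m\hat I(\bv_t)$.
\end{defn}

Until Section 4.3, $(\bv,p)$ denotes a solution of the truncated problem, and $Q_t$ is the semigroup of $\bv$. If $\bv_0=\ba$, we write $\bar\bv_t=(V_t(a^1),V_t(a^2))$ for the solutions of \eqref{static} with the same noises. Their joint semigroup is again denoted by $P_t$. A function of $\ba$ is \emph{odd} if it changes sign when $a^1$ and $a^2$ are exchanged. Both $P_t$ and $Q_t$ preserve odd functions.

We fix the exponents
\[
\beta:=\delta/10,\qquad\nu:=\beta/25,\qquad\gamma:=\nu/20 .
\]
Let $\zeta$ be the first time $t$ at which the $(1/2+\beta)$-H\"older seminorm of $p$ on $[0,t]$ reaches $1$. For $0<L\le e^{-6}$ put
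\[
\omega_L(x):=x^{2/3}(x\wedge L)^{-1/6}\log\frac1{x\wedge L},\qquad\RR(L):=\{\ba\in\mathscr E^2:\ a^1,a^2\le\omega_L\}.
\]
The function $\omega_L(x)/x^{1/3}$ is increasing in $x$, and $\omega_L(x)/x^{2/3}$ is non-increasing. Also $[\omega_L]_s\le\log(1/s)$ for $s\le L$, and $\RR(L)$ grows as $L$ decreases. By (III), if $\ell\ge1/\lambda$ and $\ba\le C\omega_\ell$, then the truncation is inactive for large $\lambda$ and
\begin{equation}\label{cut}
|I(\ba)-\hat I(\ba)|\le\lambda^{-20}.
\end{equation}

Constants may depend on $T,\delta,\sigma,\phi$, but not on $\lambda$, on the scales, or on the initial state. We denote by $\ell_*$ a sufficiently small constant, and $\lambda$ is always large. An event has \emph{$\ell$-high probability} if its complement has probability at most $C_N\ell^N$ for every $N$.

\subsection{Pathwise Estimates for the Truncated Problem}

We often consider one side and drop the index $i$. Put $q=(-1)^ip$. The profile in the fixed frame, $u(t,y):=v(t,y-q(t))$, solves a reflected heat equation on $q(t)<y<q(t)+1$. Its free stochastic convolution is
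\[
Z(t,y)=\int_0^t\int_0^1\Gamma(t-s,y-q(s)-z)\,\sigma(z)\,W(\mathrm dz,\mathrm ds),
\]
where $\Gamma$ is the heat kernel on $\R$.

\begin{lem}\label{apriori}
Let $\ell\le L\le\ell_*$ and $\bv_0\in\RR(L)$. With $\ell$-high probability, the following hold for all $t\le\zeta\wedge T$.
\begin{enumerate}[(i)]
\item $\bv_t\le C\omega_\ell$.
\item $\bv_t\in\RR(\ell)$ if $C\ell\le L\wedge\sqrt t$.
\item If the box $D=[t-\rho^2,t]\times[y-\rho,y+\rho]$ lies in the domain of $u$ and $h\le\rho/2$, then $u$ oscillates by at most $C\omega_\ell(\rho)+C(h/\rho)\sup_Du$ on $[t-h^2,t]\times[y-h,y+h]$.
\end{enumerate}
Parts (i) and (ii) also hold for $\bar\bv$, for all $t\le T$.
\end{lem}

\begin{proof}
Put $n(r)=\log^{2/3}(1/(r\wedge\ell))$. By Lemma \ref{chain} and a union bound, the following has $\ell$-high probability: for every $r\le1$, $Z$ oscillates by at most $C\sqrt r\,n(r)$ on every box with sides $r^2$ and $r$ in a fixed bounded region. We work on this event.

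Fix $t$. Let $M(r)$ be the supremum of $v$ over $[(t-r^2)^+,t]\times[0,r]$. In the fixed frame this set becomes a region $D_r$ lying to the right of $y_0=q(t)-2r^{1+2\beta}$. On $D_r$,
\[
u(s,y)\le Z(s,y)-\min_{D_r}Z+\omega_L(r)\mathbf 1_{t<r^2}+\frac{M(r)}{\erf(1/2)}\erf\Big(\frac{y-y_0}{2\sqrt{s-t+r^2}}\Big),
\]
because the right side is a non-negative solution of the unreflected equation which dominates $u$ on the bottom and sides. If $r^{2\beta}\le\varepsilon\le1/2$, it follows that
\[
M(\varepsilon r)\le C\varepsilon M(r)+C\sqrt r\,n(r)+\omega_L(r)\mathbf 1_{t<r^2}.
\]
Fix $\varepsilon$ with $C\varepsilon\le\varepsilon^{3/4}$. Lemma \ref{mp} gives $v\le\omega_L(1)+Cn(1)$. Iterating from this bound, and using the monotonicity of $\omega_L(r)/r^{2/3}$, we get
\begin{equation}\label{decay}
v(t,x)\le C\sqrt x\,n(x)+C\omega_L(x)\big(1\wedge(x/\sqrt t)\big)^{1/12}.
\end{equation}
This proves (i). The first term is at most $\omega_\ell(x)/2$ when $\ell_*$ is small. Suppose that $L\wedge\sqrt t\ge K^3\ell$. For $x\le K\ell$ we have $(x/\sqrt t)^{1/12}\le K^{-1/6}$, and for $x\ge K\ell$ we have $\omega_L(x)\le K^{-1/6}\omega_\ell(x)$. Taking $K$ large gives (ii). For $\bar\bv$ the same argument applies with $q=0$. The starting bound, and \eqref{decay} for $x\ge1$, then come from (P1) and (P3).

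For (iii), let $u_0\ge0$ solve the heat equation in $D$ with the boundary values of $u$. Lemma \ref{mp} gives $|u-u_0|\le\osc_DZ$. The claim follows from the interior derivative estimates for $u_0$.
\end{proof}

\begin{lem}\label{approx}
Let $\ell\le\ell_*$, $\bv_0\in\RR(\ell)$ and $0<t\le T$. With $\ell$-high probability, either $\zeta<t$ or
\[
|\bv_t(x)-\bar\bv_t(x)|\le C\omega_\ell(x)\,x^{5\nu}\qquad\text{for all }x\in[0,1].
\]
\end{lem}

\begin{proof}
By Lemma \ref{apriori}(i) we need only consider small $x$. Choose a dyadic $r$ comparable to $x^{1-\beta}$, and let $s=(t-r^2)^+$. Translate the fixed frame so that $q(s)=0$. On $[s,t]$,
\[
|q|\le h:=(t-s)^{1/2+\beta}\le r^{1+2\beta}\le Cx^{1+9\beta/10}.
\]
Let $Y$ be the difference of the free stochastic convolutions of $u$ and $\bar v$, formed from the noise in $[s,t]\times[0,2r]$ with $q$ stopped at $\zeta$. By Lemma \ref{chain}(ii), with $\ell$-high probability $|Y|\le Cr^{1/2+\beta}n(r)$ on $D=[s,t]\times[h,r]$, for all dyadic $r$ at once.

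On the left side of $D$ we have $|u-\bar v|\le C\omega_\ell(2h)$. On the right side and the bottom we have $|u-\bar v|\le C\omega_\ell(r)$, and the difference vanishes on the bottom if $s=0$. Lemma \ref{mp} therefore gives, on $D$,
\[
|u-\bar v|(t',y)\le2\sup_D|Y|+C\omega_\ell(2h)+C\omega_\ell(r)\erf\Big(\frac y{2\sqrt{t'-t+r^2}}\Big).
\]
At $(t,x)$ this is at most $C\omega_\ell(x)\big(x^{\beta/5}+(h/x)^{1/3}+(x/r)^{1/3}\big)\le C\omega_\ell(x)x^{\beta/5}$.

Finally, $v(t,x)=u(t,x+q(t))$. Apply Lemma \ref{apriori}(iii) with $\rho=\min(\sqrt{t-s},\,x^{1+3\beta/5})$. Both $(\rho/x)^{1/3}$ and $h/\rho$ are at most $Cx^{\beta/5}$, so $|v(t,x)-u(t,x)|\le C\omega_\ell(x)x^{\beta/5}$. Since $\beta/5=5\nu$, this proves the lemma.
\end{proof}

\subsection{Loss of Memory near the Interface}

Let $\TV_{\ell,\tau}(\ba,\tilde\ba)$ be the total variation distance between the laws of $\bv_\tau|_{[0,\ell]}$ for the initial states $\ba$ and $\tilde\ba$. Two solutions which agree on $[0,d]$ have the same speed. Our first coupling enlarges such a region of agreement, in the way that strong absorption creates a dead core in a parabolic equation.

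\begin{lem}\label{core}
Let $r\ge d$, $\tau>0$, $\rho(t)=(r^2+t)^{1/2}$, $\rho=\rho(\tau)$ and $5\rho\le R\le1$. Suppose that $\ba=\tilde\ba$ on $[0,3r]$ and $|\ba-\tilde\ba|(x)\le Ax^{1/2+\gamma}$ on $[0,R]$. Then
\[
\TV_{\rho,\tau}(\ba,\tilde\ba)\le CA\rho^\gamma+C\rho^{-1/2}e^{-R/\rho}+\epsilon(\ba)+\epsilon(\tilde\ba).
\]
The \emph{exit probability} $\epsilon(\ba)$ is the probability, starting from $\ba$, that $|p(t)|\ge\rho(t)$ or $\max_iv^i(t,R)\ge1$ for some $t\le\tau$. The two truncated problems may be posed on different intervals, each containing $[0,R]$ and contained in $[0,1]$.
\end{lem}

\begin{proof}
Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Define
\[
\psi(t,y)=\chi\Big(\frac y{\rho(t)}\Big)\Big[Ay^{1/2+\gamma}+e^{t/\rho^2}\frac{\sinh(y/\rho)}{\sinh(R/\rho-1)}\Big],\qquad\theta=(\Delta\psi-\partial_t\psi)^+ .
\]
The bracket is a supersolution of the heat equation. So $\theta$ is supported in $\{2\rho(t)\le y\le3\rho(t)\}$, where it is at most $CA'\rho(t)^{\gamma-3/2}$ with $A'=A+\rho^{-1/2-\gamma}e^{-R/\rho}$. Hence $\|\theta\|_{L^2([0,\tau]\times\R)}\le CA'\rho^\gamma$.

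Let $(\bv,p)$ start from $\ba$, and run it until $|p(t)|=\rho(t)$. Let $\tilde v_n^i$ solve the reflected equation from $\tilde a^i$ with this same path $p$, the same noise, and the additional drift
\[
-\theta(t,x+q(t))\,s_n(\tilde v_n^i-v^i),\qquad s_n(w):=(nw\wedge1)\vee(-1).
\]
If $w-w'>1/n+1/n'$ then $s_n(w)\ge s_{n'}(w')$. So Lemma \ref{mp} gives $|\tilde v_n^i-\tilde v_{n'}^i|\le1/n+1/n'$, and $\tilde v^i_n$ converges uniformly to some $\tilde v^i$. By Mazur's lemma, convex combinations of the drifts converge in $L^2$, almost surely, to a predictable drift bounded by $\theta(t,x+q(t))$. The corresponding combinations of the reflection measures converge to a positive measure which vanishes on $\{\tilde v^i>0\}$. Thus $\tilde v^i$ solves the reflected equation with the limiting drift, and this drift equals $-\theta\operatorname{sgn}(\tilde v^i-v^i)$ wherever $\tilde v^i\ne v^i$.

Let $\zeta'$ be the first time that $|p(t)|\ge\rho(t)$ or one of the four profiles is at least $1$ at $x=R$. Up to time $\zeta'\wedge\tau$, Lemma \ref{mp} in the fixed frame gives
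\[
|\tilde v^i-v^i|(t,x)\le\psi(t,x+q(t)),\qquad x\in[0,R].
\]
The right side vanishes for $x\le\rho(t)$. Since $\rho(t)\ge d$, we have $\hat I(\tilde\bv_t)=\hat I(\bv_t)$. So $(\tilde\bv,p)$ solves the truncated problem with an additional drift. After $\zeta'$ we continue it with its own boundary and no additional drift. By Girsanov's theorem, Pinsker's inequality and (II), its law is within $C\|\theta\|_{L^2}$ in total variation of the law of the solution from $\tilde\ba$. In particular $\PP(\zeta'\le\tau)\le\epsilon(\ba)+\epsilon(\tilde\ba)+C\|\theta\|_{L^2}$. On the complementary event, $\tilde\bv_\tau=\bv_\tau$ on $[0,\rho]$.
\end{proof}

To create agreement in the first place we must compare solutions with different speeds. We use a linear control for this. The Picard iteration of \cite{HK1} applies unchanged to the controlled equations.

\begin{lem}\label{damp}
Let $\bv,\tilde\bv$ solve the profile equations in \eqref{model} on a common interval, with the same noises, $f_i=0$, and speeds $b(t),\tilde b(t)$. Let the equation for $\tilde\bv$ have the additional drift $-\kappa w$, where $w=\tilde\bv-\bv$. Suppose that on $[0,t]$,
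\[
\|\tilde b(s)\tilde\bv_s-b(s)\bv_s\|_\infty\le N\|w_s\|_\infty+\varepsilon .
\]
There is a universal $C$ such that, if $\kappa\ge CN^2$, then $\|w_t\|_\infty\le C(e^{-\kappa t/2}\|w_0\|_\infty+\varepsilon\kappa^{-1/2})$.
\end{lem}

\begin{proof}
We may assume $\varepsilon>0$. Let $\varphi(s)=e^{-\kappa s/2}\|w_0\|_\infty+\varepsilon\kappa^{-1/2}$ and $K=\sup_{s\le t}\|w_s\|_\infty/\varphi(s)$. Let $y$ solve $(\partial_t-\Delta+\kappa)y=(-1)^i\partial_x(\tilde b\tilde v^i-bv^i)$ with zero data. The derivative of the Dirichlet heat kernel has $L^1$ norm at most $Cs^{-1/2}$ on any interval. Hence $|y|\le K'\varphi$ with $K'=C(1+NK\kappa^{-1/2})$. Since $\varphi'+\kappa\varphi\ge0$, Lemma \ref{mp} applies to $\pm(w^i-y)-(1+K')\varphi$; note that $\pm w^i>0$ wherever this function is positive. We obtain $K\le1+2K'$, and so $K\le C$.
\end{proof}

\begin{lem}\label{micro}
Let $d_1=d\Lambda^2$ and $s_*=\lambda^{-2-\nu/2}$. If $\ba,\tilde\ba\le\lambda^{-1/2}\Lambda^4$ on $[0,2d_1]$, then
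\[
\TV_{3d,s_*}(\ba,\tilde\ba)\le C\sqrt{d_1/s_*}\,\sup_{[0,2d_1]}|\ba-\tilde\ba|+\lambda^{-1}+\epsilon(\ba)+\epsilon(\tilde\ba),
\]
where the exit probabilities are taken with $r=3d$, $R=d_1$ and $\tau=s_*$.
\end{lem}

\begin{proof}
Multiply both states by $1\wedge(2-x/d_1)$ and pose the truncated problem on $[0,2d_1]$. For this problem $|p|<d$ up to time $s_*$. By Lemmas \ref{mp} and \ref{chain}, its profiles stay below $2\lambda^{-1/2}\Lambda^4$ with $\lambda^{-1}$-high probability. By Lemma \ref{core} with $A=0$, it is therefore enough to couple the two problems on $[0,2d_1]$.

The Lipschitz constant of $\hat I$ for the supremum norm is at most $C\lambda^{3/2}$. Write $\tilde b\tilde\bv-b\bv=\tilde bw+(\tilde b-b)\bv$. While $\bv$ obeys the bound above, Lemma \ref{damp} applies with $N=\lambda$ and $\varepsilon=0$. Cut $[0,s_*)$ into consecutive intervals of lengths $2^{-j}s_*$, $j\ge1$, and use $\kappa_j=C_12^j/s_*$ on the $j$th. For large $C_1$, $\|w\|_\infty$ is halved across each interval, so $w_{s_*}=0$. We switch the control off if $\bv$ violates its bound. The squared $L^2$ norm of the control is at most
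\[
C\sum_{j\ge1}\kappa_j^2\,4^{-j}\|w_0\|_\infty^2\,2^{-j}s_*d_1\le C\|w_0\|_\infty^2\,d_1/s_* .
\]
Girsanov's theorem and Pinsker's inequality complete the proof.
\end{proof}

We can now transfer the rate in Theorem \ref{threehalves} to the moving system, assuming that its boundary is regular.

\begin{prop}\label{mix}
Let $\ell\ge\lambda^{-1+\nu}$, $L=\ell^{1-\gamma}\le\ell_*$ and $\tau=L^2/\log^4(1/\ell)$. Suppose that $\PP(\zeta\le\tau)\le\ell^3$ for every initial state in $\RR(L)$. Then for all initial states $\ba,\tilde\ba\in\RR(L)$:
\begin{enumerate}[(i)]
\item $\TV_{\ell,\tau}(\ba,\tilde\ba)\le C\ell^3$ if $\ba=\tilde\ba$ on $[0,L]$;
\item $\TV_{\ell,\tau}(\ba,\tilde\ba)\le(\ell/L)\log^C(1/\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\zeta>\tau$ and Lemma \ref{apriori}(i) holds, then none of the exit events used below occurs. By the Markov property, the corresponding exit probabilities have expectation at most $C\ell^3$. Part (i) now follows from Lemma \ref{core} with $A=0$, $r=\ell$ and $R=L$.

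For (ii), put $R=\ell\log^2(1/\ell)$, $t''=\tau-\ell^2$ and $t'=t''-s_*$. We couple the two solutions in three stages. Each keeps its own law throughout. So, outside an event of probability $C\ell^3$, both satisfy $\zeta>\tau$, Lemma \ref{apriori}, and Lemma \ref{approx} at time $t'$.

\emph{Stage 1.} Up to time $t'$ we use the same noises. Let $\bar w(t,x)=\sum_i|V_t(a^i)-V_t(\tilde a^i)|(x)$. For $x\le R$ we have $G(\ell^2,x,y)\le Cx\ell^{-2}e^{-(y-R)^+/\ell}$. By (P1), $\bar w(t',x)\le\Xi x/\sqrt\ell$ on $[0,R]$, where
\[
\Xi:=C\ell^{-3/2}\int_0^\infty e^{-(y-R)^+/\ell}\,\bar w(t'-\ell^2,y)\dd y .
\]
By \eqref{lip},
\begin{equation}\label{Xi}
\E\,\Xi\le C\ell^{-3/2}R^{5/2}\tau^{-1/2}\log^2(1/\ell)\le(\ell/L)\log^C(1/\ell).
\end{equation}
With Lemma \ref{approx}, we have
\begin{equation}\label{stage1}
|\bv_{t'}-\tilde\bv_{t'}|(x)\le C\omega_\ell(x)x^{5\nu}+\Xi x/\sqrt\ell,\qquad x\le R .
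\end{equation}

\emph{Stage 2.} Suppose that $\Xi\le1$. Since $\ell\ge\lambda^{-1+\nu}$, the bound \eqref{stage1} is at most $\Lambda^C\lambda^{-1/2-\nu/2}$ on $[0,2d_1]$. By Lemma \ref{micro} we can couple the trajectories on $[t',t'']$ so that they agree on $[0,3d]$ at time $t''$. Apart from the exit probabilities, this fails with probability at most $\Lambda^C\lambda^{-\nu/4}\le\ell^\gamma$.

The profiles move little during this stage, whatever the coupling. Indeed, for $x\in[3d,R]$ apply Lemma \ref{apriori}(iii) with $\rho=x^{1+3\nu/16}$ and $h=x^{1+\nu/4}\ge\sqrt{s_*}$. It shows that each profile changes at $x$ by at most $C\omega_\ell(x)x^{\nu/16}\le Cx^{1/2+\gamma}$. So after a successful coupling,
\[
|\bv_{t''}-\tilde\bv_{t''}|(x)\le Ax^{1/2+\gamma}\quad\text{on }[0,R],\qquad A=C+\Xi R^{1/2-\gamma}\ell^{-1/2}.
\]

\emph{Stage 3.} Apply Lemma \ref{core} with $r=d$ over the remaining time $\ell^2$. Apart from the exit probabilities, the solutions fail to agree on $[0,\ell]$ at time $\tau$ with conditional probability at most $C\ell^\gamma+C\,\Xi\log(1/\ell)$.

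We add the failure probabilities, including $\PP(\Xi>1)$. Since $\ell^\gamma=\ell/L$, the result follows from \eqref{Xi}.
\end{proof}

\section{Convergence of the Boundary}

\subsection{The Speed at Larger Scales}

We replace the speed by its conditional expectations over longer and longer times. Put
\[
\ell_0=\lambda^{-1+\nu},\qquad\ell_{k+1}=\ell_k^{1-\gamma},\qquad\tau_k=\frac{\ell_{k+1}^2}{\log^4(1/\ell_k)},\qquad t_k=\sum_{j<k}\tau_j .
\]
We consider only indices with $\ell_k\le\ell_*$. There are $O(\log\Lambda)$ of them, and $\sum_{j\le k}\ell_j^c\le C_c\ell_k^c$ for $c>0$. Define, componentwise,
\[
\pi_ka(x):=(a\wedge\omega_{\ell_k})(x\wedge\ell_k)\,\big(1\wedge(2-x/\ell_k)\big)^+ .
\]
Then $\pi_k\ba\in\RR(\ell_k)$, and $\pi_k\ba$ depends only on $\ba|_{[0,\ell_k]}$. If $\ba\in\RR(\ell_k)$, it agrees with $\ba$ on $[0,\ell_k]$. Set
\[
F_0=I\circ\pi_0,\qquad F_{k+1}=(Q_{\tau_k}F_k)\circ\pi_{k+1},\qquad\bar F_k=(P_{t_k}I)\circ\pi_k .
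\]
Both $F_k$ and $\bar F_k$ are odd and depend only on the profiles on $[0,\ell_k]$. The errors made in localising are
\[
E_0=\bar E_0=\hat I-F_0,\qquad E_{k+1}=Q_{\tau_k}F_k-F_{k+1},\qquad\bar E_{k+1}=P_{\tau_k}\bar F_k-\bar F_{k+1}.
\]
For every $k$ we have the identity
\begin{equation}\label{decomp}
\hat I=\sum_{j<k}(F_j-Q_{\tau_j}F_j)+\sum_{j\le k}E_j+F_k ,
\end{equation}
and the same identity holds with $\bar F,\bar E,P$ in place of $F,E,Q$.

\begin{lem}\label{barF}
\begin{enumerate}[(i)]
\item $\|\bar F_k\|_\infty\le\ell_k^{-1-3\nu}$. If $|\ba-\bb|\le\varepsilon\omega_{\ell_k}$ on $[0,\ell_k]$, then $|\bar F_k(\ba)-\bar F_k(\bb)|\le\varepsilon\ell_k^{-1-3\nu}$.
\item On $\RR(\ell_k)$ we have $|P_{t_k}I-\bar F_k|\le\ell_k$ and $|\bar E_k|\le\ell_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=\sqrt{t_k}\vee\lambda^{-1}$, so that $\ell_k^{1+2\nu}\le s\le\ell_k$. By \eqref{lip}, or directly if $k=0$,
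\begin{equation}\label{PI}
|P_{t_k}I(\ba)-P_{t_k}I(\bb)|\le Cs^{-1}(1+[\ba]_s+[\bb]_s)[\ba-\bb]_s,\qquad P_{t_k}I(0)=0 .
\end{equation}
Part (i) follows because $[\omega_{\ell_k}]_s\le\log(1/s)$.

For $k=0$, part (ii) follows from (III) and \eqref{cut}. Assume it for $k$, and let $\ba\in\RR(\ell_{k+1})$. By Lemma \ref{apriori}(ii), $\bar\bv_{\tau_k}\in\RR(\ell_k)$ with $\ell_k$-high probability. By \eqref{PI}, (P1) and (P3), the second moment of $P_{t_k}I(\bar\bv_{\tau_k})$ is at most $\ell_k^{-C}$. Hence
\[
|P_{t_{k+1}}I(\ba)-P_{\tau_k}\bar F_k(\ba)|\le2\ell_k .
\]
The states $\ba$ and $\pi_{k+1}\ba$ agree up to distance $\ell_{k+1}=\sqrt{\tau_k}\log^2(1/\ell_k)$. So $S_{\tau_k}|\ba-\pi_{k+1}\ba|\le\ell_k^3\omega_{\ell_k}$ on $[0,\ell_k]$. By (P1) and part (i),
\[
|P_{\tau_k}\bar F_k(\ba)-P_{\tau_k}\bar F_k(\pi_{k+1}\ba)|\le\ell_k .
\]
Using the first display at both $\ba$ and $\pi_{k+1}\ba$, we see that the two quantities in (ii) at level $k+1$ are at most $5\ell_k\le\ell_{k+1}$.
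\end{proof}

Whenever the bound in Lemma \ref{approx} holds with $\ell=\ell_k$, part (i) gives
\begin{equation}\label{close}
|\bar F_k(\bv_t)-\bar F_k(\bar\bv_t)|\le C\ell_k^{-1+2\nu}.
\end{equation}

\begin{prop}\label{induction}
If $\ell_*$ is small enough and $\lambda$ is large, the following hold whenever $\ell_k\le\ell_*$.
\begin{itemize}
\item[$(A_k)$] $\|F_k-\bar F_k\|_\infty\le\ell_k^{-1+\nu}$, and $|E_k|\le\ell_k$ on $\RR(\ell_k)$.
\item[$(B_k)$] If $\ell_{k+1}\le\ell_*$ and $\bv_0\in\RR(\ell_{k+1})$, then $\zeta>T\wedge\lambda^{2\nu}\ell_k^2$ with $\ell_k$-high probability.
\end{itemize}
\end{prop}

\begin{proof}
Statement $(A_0)$ holds by Lemma \ref{barF}, since $F_0=\bar F_0$. Assume $(A_j)$ for $j\le k$. Then
\begin{equation}\label{sup}
\|F_j\|_\infty,\ \|E_j\|_\infty,\ \|\bar E_j\|_\infty\le\ell_j^{-1-5\nu}\le\lambda^{5\nu}/\ell_j,\qquad j\le k .
\end{equation}

We first prove $(B_k)$. Let $s<t\le\zeta\wedge T\wedge\lambda^{2\nu}\ell_k^2$. If $t-s\le\lambda^{-2}$, the truncation gives $|p(t)-p(s)|\le|m|\Lambda^2\sqrt{t-s}$. Otherwise we integrate \eqref{decomp} along $\bv$ over $[s,t]$ and treat its three parts in turn.

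Put $\xi_j(u)=F_j(\bv_{u+\tau_j})-Q_{\tau_j}F_j(\bv_u)$, which has conditional mean zero given $\mathscr F_u$. Then
\begin{equation}\label{shift}
\Big|\int_s^t(F_j-Q_{\tau_j}F_j)(\bv_u)\dd u-\int_s^t\xi_j(u)\dd u\Big|\le2\|F_j\|_\infty\min(\tau_j,t-s).
\end{equation}
We have $\|F_j\|_\infty\sqrt{\tau_j}\le\lambda^{5\nu+\gamma}$. Apply Lemma \ref{block}(i), with a union bound over $s,t\in\lambda^{-10}\mathbb Z$. With $\lambda^{-1}$-high probability, each term of the first sum contributes at most $C\lambda^{6\nu}\sqrt{t-s}$, for all $s,t$ at once.

By Lemma \ref{apriori}(ii), with $\ell_k$-high probability $\bv_u\in\RR(\ell_j)$ for all $j\le k$ and $C\ell_j^2\le u\le\zeta\wedge T$. On this event
\begin{equation}\label{Eint}
\Big|\int_s^tE_j(\bv_u)\dd u\Big|\le\ell_j(t-s)+\|E_j\|_\infty\min(C\ell_j^2,t-s)\le C\lambda^{5\nu}\sqrt{t-s}.
\end{equation}
The last term contributes at most $\|F_k\|_\infty(t-s)\le\lambda^{6\nu}\sqrt{t-s}$.

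Altogether $|p(t)-p(s)|\le\lambda^{7\nu-\delta}\sqrt{t-s}$ for $t-s\ge\lambda^{-2}$, while $|p'|\le\lambda^{1-\delta}\Lambda^2$ always. So the $(1/2+\beta)$-H\"older seminorm of $p$ up to time $\zeta\wedge T\wedge\lambda^{2\nu}\ell_k^2$ is at most $\lambda^{7\nu+2\beta-\delta}<1/2$. Since $p$ is $C^1$, the seminorm is continuous in the time horizon. This proves $(B_k)$.

We now prove $(A_{k+1})$. Since $\tau_k\le\lambda^{2\nu}\ell_k^2$, statement $(B_k)$ allows us to apply Proposition \ref{mix} with $\ell=\ell_k$. Let $\ba\in\RR(\ell_{k+1})$. Part (i), applied to $\ba$ and $\pi_{k+1}\ba$, gives $|E_{k+1}(\ba)|\le C\ell_k^3\|F_k\|_\infty\le\ell_{k+1}$. Next,
\[
Q_{\tau_k}F_k-\bar F_{k+1}=Q_{\tau_k}(F_k-\bar F_k)+(Q_{\tau_k}-P_{\tau_k})\bar F_k+\bar E_{k+1}.
\]
The first term is odd. Comparing its values at $(a^1,a^2)$ and $(a^2,a^1)$ by Proposition \ref{mix}(ii), we find that it is at most $\ell_{k+1}^{-1}\ell_k^\nu\log^C(1/\ell_k)$ in absolute value. The second term is at most $C\ell_k^{-1+2\nu}$, by \eqref{close}, $(B_k)$ and Lemma \ref{barF}(i). The third is at most $\ell_{k+1}$. Evaluating at states of the form $\pi_{k+1}\ba$, we conclude that
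\[
\ell_{k+1}\|F_{k+1}-\bar F_{k+1}\|_\infty\le\ell_k^\nu\log^C(1/\ell_k)+C\ell_k^{2\nu-\gamma}+\ell_{k+1}^2\le\ell_k^{\nu(1-\gamma)}=\ell_{k+1}^\nu ,
\]
provided that $\ell_*$ is small. None of the constants depends on $k$, so the induction closes.
\end{proof}

\subsection{Comparison with the Fixed Boundary}

\begin{prop}\label{tight}
For the truncated problem with initial data satisfying (IV), the random variables
\[
\sup_{t\le T}\Big|\frac{p(t)}m-\int_0^tI(\bar\bv_s)\dd s\Big|
\]
are tight as $\lambda\to\infty$. Moreover, $\bv$ converges uniformly in probability to the solution $\bv_\infty^0$ of \eqref{model} with $p\equiv0$ and $f_1=f_2=0$.
\end{prop}

\begin{proof}
We use the preceding results with $T+1$ in place of $T$. Fix a small $\varepsilon\le\ell_*$, and let $k$ be the largest index with $\ell_{k+1}\le\varepsilon$. Then $\ell_k\ge\varepsilon^2$, and $\bv_0\in\RR(\ell_{k+1})$ by (IV). By $(B_k)$, for large $\lambda$ the following hold outside an event of probability $C\varepsilon$: $\zeta>T+1$, and Lemma \ref{apriori} holds for $\bv$ and $\bar\bv$ at every scale $\ell_j$ with $j\le k$.

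On this event, \eqref{decomp}, \eqref{sup}, \eqref{shift} and the first inequality in \eqref{Eint} give
\[
\sup_{t\le T}\Big|\frac{p(t)}m-\sum_{j<k}\int_0^t\xi_j(u)\dd u\Big|\le C\sum_{j\le k}\ell_j^{1/2}+T\ell_k^{-1-5\nu}\le C_\varepsilon .
\]
Put $\bar\xi_j(u)=\bar F_j(\bar\bv_{u+\tau_j})-P_{\tau_j}\bar F_j(\bar\bv_u)$. In the same way, and by \eqref{cut}, $\int_0^tI(\bar\bv_s)\dd s$ is within $C_\varepsilon$ of $\sum_{j<k}\int_0^t\bar\xi_j$.

The variable $(\xi_j(u)-\bar\xi_j(u))\mathbf 1_{u\le\zeta}$ is obtained by centring $(F_j(\bv_{u+\tau_j})-\bar F_j(\bar\bv_{u+\tau_j}))\mathbf 1_{u\le\zeta}$ given $\mathscr F_u$. By $(A_j)$, Lemma \ref{approx} and \eqref{close}, its second moment is at most
\[
C\ell_j^{-2+2\nu}+C\ell_j^{-2-10\nu}\big(\ell_j^3+\PP(u\le\zeta<u+\tau_j)\big).
\]
The last probability has integral at most $\tau_j\le\ell_j$ in $u$. Lemma \ref{block}(ii) therefore gives
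\[
\Big\|\sup_{t\le T\wedge\zeta}\Big|\int_0^t(\xi_j-\bar\xi_j)\dd u\Big|\Big\|_{L^2}\le C\sqrt{\tau_j}\,\ell_j^{-1+\nu}\le C\ell_j^{\nu-\gamma}.
\]
The sum over $j$ is bounded uniformly in $\lambda$. Since $\varepsilon$ is arbitrary, tightness follows.

By this and Theorem \ref{clt}, $\sup_{t\le T}|p(t)|\le h:=\lambda^{-\delta/2}$ with probability tending to one. Compare $u$ with $v^0_\infty$ on $[0,T]\times[h,1-h]$. The difference of their stochastic convolutions tends to zero by Lemma \ref{chain}(ii). Both profiles are uniformly small within distance $3h$ of the endpoints, by Lemma \ref{apriori}(i) and the same argument at $x=1$. Lemma \ref{mp} and the uniform continuity of $v_\infty^0$ give the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Theorem \ref{clt} applies to each of the two independent components of $\bar\bv$. With Proposition \ref{tight}, it shows that for the truncated problem
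\begin{equation}\label{trunclimit}
\frac{p}{m\sqrt\Lambda}\ \Longrightarrow\ 2\sqrt{2c_*}\,\phi_{3/2}\,B,
\end{equation}
jointly with any fixed function of $(W^1,W^2)$, where $B$ is independent of the noises. Since $\sigma(0)=\sqrt2$, this is the required limit. It remains to remove the truncation and to restore the drifts.

Let $(\tilde\bv,\tilde p)$ solve \eqref{model} with the same noises and initial data, and with the true speed $\tilde b=mI(\tilde\bv)$. In place of the $f_i$, give it the drift $-\kappa w$, where $w=\tilde\bv-\bv$ and $\kappa=\lambda^5$. Let $\zeta_1$ be the first time that
\[
\|w_t\|_\infty\ge\lambda^{-10},\qquad\text{or}\qquad\|\bv_t\|_\infty\ge\Lambda,\qquad\text{or}\qquad|I(\bv_t)-\hat I(\bv_t)|\ge2\lambda^{-20}.
\]
Put $b=m\hat I(\bv)$. Before $\zeta_1$ we have $|b|\le\lambda\Lambda^2$ and $|\tilde b-b|\le C\lambda^{3/2}\|w\|_\infty+2\lambda^{-20}$. Writing $\tilde b\tilde\bv-b\bv=bw+(\tilde b-b)\tilde\bv$, we can apply Lemma \ref{damp} with $N=\lambda^2$ and $\varepsilon=\lambda^{-19}$. It gives $\|w_t\|_\infty\le\lambda^{-19}$ for $t\le\zeta_1$. By \eqref{cut} and the proof of Proposition \ref{tight}, it follows that $\PP(\zeta_1>T)\to1$. On this event $\tilde\bv-\bv$ and $(\tilde p-p)/m$ tend to zero uniformly on $[0,T]$.

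Suppose first that the $f_i$ are bounded. Let $\mathscr D_\lambda$ be the stochastic exponential of
\[
\sum_{i=1,2}\int_0^{\,\cdot\,\wedge\zeta_1}\int_0^1\frac{f_i(x,\tilde v^i)+\kappa w^i}{\sigma(x)}\,W^i(\mathrm dx,\mathrm ds),
\]
evaluated at time $T$. Under $\mathscr D_\lambda\dd\PP$, the process $(\tilde\bv,\tilde p)$ solves \eqref{model} up to time $\zeta_1\wedge T$, with the shifted noises. By uniqueness it is the maximal solution on that interval.

The integrands are uniformly bounded and $\tilde\bv\to\bv_\infty^0$. So $\mathscr D_\lambda$ converges in $L^1$ to the stochastic exponential $\mathscr D$ with integrands $f_i(x,v_\infty^{0,i})/\sigma(x)$. In particular, the probability of blow-up before $T$ tends to zero. Under $\mathscr D\dd\PP$, the pair $\bv_\infty^0$ has the law of $(v^1_\infty,v^2_\infty)$. Both $\mathscr D$ and $\bv^0_\infty$ are fixed functions of the noises, so the limit $B$ in \eqref{trunclimit} is independent of them. This proves the theorem for bounded drifts.

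In general, apply this result to the drifts $f_i(x,u\wedge M)$. The corresponding solution agrees with that of \eqref{model} until a profile reaches $M$. By the convergence of the profiles, the upper limit of the probability that this happens before time $T$ is at most $\PP(\max_i\|v^i_\infty\|_\infty\ge M)$. Letting $M\to\infty$ completes the proof. \qed

\appendix

\section{Stochastic Estimates}

\begin{lem}\label{chain}
Let $q$ be predictable, let $\varsigma$ be a bounded measurable function, and for $t\ge s$ let
\[
Z(t,y)=\int_s^t\int\Gamma(t-u,y-q(u)-z)\,\varsigma(z)\,W(\mathrm dz,\mathrm du).
\]
\begin{enumerate}[(i)]
\item For any box $D$ with sides $r^2$ in time and $r$ in space, $\PP(\osc_DZ>K\sqrt r)\le Ce^{-cK^2}$.
\item Let $Z^0$ be defined in the same way with $q=0$ and $\varsigma^0$ in place of $\varsigma$. If $|q|\le h\le r$ and $|\varsigma-\varsigma^0|^2\le Ch/r$, then
\[
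\PP\Big(\sup_{[s,s+r^2]\times[0,r]}|Z-Z^0|>K\sqrt h\Big)\le C(r/h)^3e^{-cK^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By translation invariance in $z$, the stochastic integral $Z(t,y)-Z(t',y')$ has quadratic variation at most $C(|t-t'|^{1/2}+|y-y'|)$, whatever $q$ is. The exponential martingale inequality gives Gaussian tails for the increments, and chaining gives (i). At each point of the box in (ii), $Z-Z^0$ has quadratic variation at most
\[
C\int_0^\infty\min(u^{-1/2},h^2u^{-3/2})\dd u+Cr\|\varsigma-\varsigma^0\|_\infty^2\le Ch .
\]
Cover the box by $C(r/h)^3$ boxes with sides $h^2$ and $h$, and apply (i) on each.
\end{proof}

\begin{lem}\label{block}
Let $\xi$ be a bounded measurable process such that $\xi(u)$ is $\mathscr F_{u+\tau}$-measurable and $\E[\xi(u)|\mathscr F_u]=0$. Then
\begin{enumerate}[(i)]
\item $\PP\big(|\int_s^t\xi\dd u|>K\|\xi\|_\infty\sqrt{\tau(t-s)}\big)\le Ce^{-cK^2}$;
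\item $\E\sup_{t\le T}|\int_0^t\xi\dd u|^2\le4\tau\int_0^T\E[\xi(u)^2]\dd u$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\int_s^t\xi=\int_0^\tau\sum_{n\ge0}\xi(s+u+n\tau)\mathbf 1_{s+u+n\tau\le t}\dd u$. For each $u$ the summands are martingale differences. Part (i) is trivial if $t-s\le\tau$. Otherwise it follows from the Azuma--Hoeffding bound on exponential moments and Jensen's inequality. Part (ii) follows from the Cauchy--Schwarz and Doob inequalities.
\end{proof}

\section{Proof of (P5)}

This is the penalisation argument of \cite{Z,O}. Consider \eqref{static} on $[0,L]$ with boundary values $0$ and $\theta L$, and replace $\eta$ by the drift $n(v+\varepsilon)^-$. The result is a gradient system. It is reversible for the Brownian bridge from $0$ to $\theta L$, weighted by $\exp(-\frac n2\int((v+\varepsilon)^-)^2)$. As $n\to\infty$, the solutions increase to the solution reflected at $-\varepsilon$ \cite{NP}. The measures converge in total variation to the bridge conditioned to stay above $-\varepsilon$, so reversibility passes to the limit.

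After adding $\varepsilon$, this conditioned bridge is the three-dimensional Bessel bridge from $\varepsilon$ to $\theta L+\varepsilon$. As $\varepsilon\downarrow0$ it converges weakly to $|X_y-(y/L)X_L+\theta y\mathbf e|$. By Lemma \ref{mp}, solutions reflected at $-\varepsilon$ and at $0$ differ by at most $\varepsilon$ plus the uniform distance between their initial data. So the limiting bridge is reversible for the equation on $[0,L]$ reflected at zero.

Finally, let $v^L$ start from this bridge, and let $v$ solve \eqref{static} from $|X_y+\theta y\mathbf e|$ with the same noise. For $t\le T$, Lemma \ref{mp} gives
\[
|v^L-v|(t,y)\le\frac{y|X_L|}L+e^{t+y-L}\sup_{s\le T}|v(s,L)-\theta L| .
\]
By (P1) and (P3), this tends to zero locally uniformly as $L\to\infty$. Hence $\mu_\theta$ is reversible. \qed

\begin{thebibliography}{99}
\bibitem{BKS} O. Butkovsky, A. Kulik and M. Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.} 30 (2020).
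\bibitem{CL} R. Cont and A. de Larrard. Price dynamics in a Markovian limit order market. \emph{SIAM J. Financial Math.} 4 (2013), 1--25.
\bibitem{DMZ} R. C. Dalang, C. Mueller and L. Zambotti. Hitting properties of parabolic s.p.d.e.'s with reflection. \emph{Ann. Probab.} 34 (2006).
\bibitem{FL} P. Faug\`ere and C. Labb\'e. Dynamical interface above a hard wall and reflected SPDE on the half-line. arXiv:2509.03328.
\bibitem{FO} T. Funaki and S. Olla. Fluctuations for $\nabla\phi$ interface model on a wall. \emph{Stochastic Process. Appl.} 94 (2001).
\bibitem{HK1} B. Hambly and J. Kalsi. A reflected moving boundary problem driven by space-time white noise. arXiv:1805.10166.
\bibitem{HK2} B. Hambly and J. Kalsi. Stefan problems for reflected SPDEs driven by space-time white noise. arXiv:1806.04739.
\bibitem{HKN} B. Hambly, J. Kalsi and J. Newbury. Limit order books, diffusion approximations and reflected SPDEs: from microscopic to macroscopic models. arXiv:1808.07107.
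\bibitem{KM} M. Keller-Ressel and M. S. M\"uller. A Stefan-type stochastic moving boundary problem. arXiv:1507.03276.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.
\bibitem{M1} M. S. M\"uller. A stochastic Stefan-type problem under first-order boundary conditions. arXiv:1601.03968.
\bibitem{M2} M. S. M\"uller. Approximation of the interface condition for stochastic Stefan-type problems. arXiv:1803.10762.
\bibitem{N} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem{NP} D. Nualart and E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} 93 (1992), 77--89.
\bibitem{O} Y. Otobe. Invariant measures for SPDEs with reflection. \emph{J. Math. Sci. Univ. Tokyo} 11 (2004), 425--446.
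\bibitem{SZZ} S. Shang, J. Zhai and T. Zhang. Ergodicity of reflected stochastic reaction-diffusion equations driven by space-time white noise. arXiv:2606.30080.
\bibitem{W} F.-Y. Wang. Harnack inequality and applications for stochastic generalized porous media equations. \emph{Ann. Probab.} 35 (2007).
\bibitem{Z} L. Zambotti. A reflected stochastic heat equation as symmetric dynamics with respect to the 3-d Bessel bridge. \emph{J. Funct. Anal.} 180 (2001), 195--209.
\bibitem{ZS} Z. Zheng and R. B. Sowers. Stochastic Stefan problems driven by standard Brownian sheets. arXiv:1210.7208.
\end{thebibliography}

\end{document}
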